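\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=29mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the Lucchini--Marion theorem on Eulerian generating graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} In the generating graph of a finite group, two distinct nontrivial elements are joined when they generate the group. Lucchini and Marion found the vertices of odd degree for the alternating and symmetric groups on $n\geq 3$ points. They deduced that the graph is Eulerian exactly when neither $n$ nor $n-1$ is a prime congruent to $3$ modulo $4$. We give a short proof of their theorem, for both families at once, by counting only those neighbours of a vertex which commute with a suitable involution.

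\section{Introduction}

The generating graph $\Gamma(G)$ of a finite group $G$ has vertex set $G\setminus\{1\}$, with an edge between distinct vertices $g$ and $x$ whenever $\gen{g,x}=G$. We write $\delta(g)$ for the degree of $g$. Let $G$ be one of $A=\Alt_n$ and $S=\Sym_n$. For $n\geq5$, any two vertices of $\Gamma(G)$ have a common neighbour: see Binder \cite{Binder} for $S$, Breuer, Guralnick and Kantor \cite{BGK} for $A$, or Burness, Guralnick and Harper \cite{BGH} for both. So $\Gamma(G)$ is connected, and it is Eulerian precisely when all its degrees are even.

The parity of every degree was determined by Lucchini and Marion \cite{LM}. They write $\delta(g)$ as a sum over the subgroups containing $g$, weighted by the M\"obius function of $G$. To find these subgroups they use the O'Nan--Scott theorem and the classification by Guest, Morris, Praeger and Spiga \cite{GMPS} of primitive groups with an element of order at least $n/4$. To evaluate the sum they use results on M\"obius numbers \cite{HIO}, overgroups of Singer cycles \cite{Kantor} and maximal subgroups of $A$ \cite{LPS}, together with separate calculations for $n=7,11,12,23,24$.

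The proof given here needs none of this. It rests on two propositions, the first of which is an elementary pairing argument.

\begin{propn}\label{p:parity}
Let $n\geq5$, $G\in\{A,S\}$ and $1\neq g\in G$. Let $t\in S$ be an involution normalizing $\gen g$.
\begin{enumerate}[(i)]
\item If $t$ is an even permutation, then $\delta(g)$ is even.
\item If $t$ is odd and $g$ is even, then $\delta(g)\equiv|Y|\pmod 2$, where
\[Y=\{x\in C_A(t):\gen{g,t,x}\neq S\}.\]
\end{enumerate}
\end{propn}

Given $g$, label each of its cycles by $\Z/l\Z$, where $l$ is the length of the cycle, so that $g$ acts as $a\mapsto a+1$. Fixed points count as cycles. Part (i) will leave us with the following situation.
\begin{itemize}
\item[$(*)$] \emph{We have $n\geq5$, and $g$ has order $m=p^k>1$ for a prime $p\equiv3\pmod4$. The cycles of $g$ have pairwise distinct lengths. The involution $t$ acting on each cycle as $a\mapsto-a$ is an odd permutation.}
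\end{itemize}
If $k=1$ in $(*)$, then $n\in\{p,p+1\}$. The set of points is then $\F_p$ or $\F_p\cup\{\infty\}$, and $\AGL_1(p)$ or $\PGL_2(p)$ acts on it in the usual way.

The advantage of part (ii) is that it involves only subgroups containing both $g$ and $t$. Hardly any of these are primitive.

\begin{propn}\label{p:over}
Assume $(*)$, and let $H\neq S$ be a primitive subgroup of $S$ containing $g$ and $t$. Then $k=1$, and either $n=p$ and $H\leq\AGL_1(p)$, or $n=p+1$ and $H\leq\PGL_2(p)$.
\end{propn}

The parity of $|Y|$ is now easy to find, and we obtain the main result of \cite{LM}.

\begin{theorem}[Lucchini and Marion]\label{t:main}
Let $n\geq3$, let $G$ be $\Alt_n$ or $\Sym_n$, and let $1\neq g\in G$. The degree $\delta(g)$ is odd if and only if the order of $g$ is a prime $p\equiv3\pmod4$ with $p\in\{n,n-1\}$. Consequently $\Gamma(G)$ is Eulerian if and only if neither $n$ nor $n-1$ is a prime congruent to $3$ modulo $4$.
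\end{theorem}

As in \cite{LM}, the determination of the parities depends on the classification of finite simple groups. Here it does so only through the standard list of $2$-transitive groups.

No result of \cite{LM} is assumed, but three of its ideas reappear. These are the reduction to the cycle types in $(*)$ \cite[Proposition 2]{LM}, the use of an involution common to the maximal intransitive and imprimitive overgroups of $g$ \cite[Theorem 5.1]{LM}, and the uniqueness of the conjugate of $\PGL_2(p)$ containing a given $p$-cycle \cite[Lemma 6.2]{LM}. Proposition \ref{p:parity}(i) takes the place of \cite[Proposition 1]{LM}. When $g$ is an $n$-cycle, Lemma \ref{l:2trans} below is a theorem of Burnside and Schur, and the cyclotomic sums in our proof go back to Burnside's method; see Wildon \cite{Wildon} for the history. The primitive groups containing an element with at most two cycles are known from work of Feit, Jones and M\"uller (see \cite{Jones,Muller}), but our $g$ may have any number of cycles.

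Permutations and linear maps act on the right. The set of $n$ points is $\Omega$, the derived subgroup of $H$ is $H'$, and $\phi$ is Euler's function.

In \S\ref{s:prelim} we state the results that we quote. Proposition \ref{p:parity} and the reduction to $(*)$ are proved in \S\ref{s:inv}, Proposition \ref{p:over} in \S\ref{s:over}, and Theorem \ref{t:main} in \S\ref{s:odd}.

\section{Preliminaries}\label{s:prelim}

We use three textbook theorems on permutation groups.

\begin{thm}[Jordan; {\cite[Theorem 3.3E]{DM}}]\label{t:jordan}
A primitive subgroup of $\Sym_n$ containing a cycle of prime length $p\leq n-3$ contains $\Alt_n$.
\end{thm}

\begin{thm}[Burnside; {\cite[\S3.5]{DM}}]\label{t:burnside}
A transitive subgroup of $\Sym_p$, with $p$ prime, is $2$-transitive or is conjugate to a subgroup of $\AGL_1(p)$.
\end{thm}

\begin{thm}[{\cite[\S\S7.3--7.4]{Cameron}, \cite[\S7.7]{DM}}]\label{t:list}
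Let $H$ be a $2$-transitive subgroup of $\Sym_n$ not containing $\Alt_n$. After a relabelling of the points, one of the following holds.
\begin{enumerate}[(i)]
\item $H\leq\AGL_d(r)$, acting on $\F_r^d$, where $r$ is prime and $d\geq1$.
\item $H\leq\mathrm{P\Gamma L}_d(q)$, acting on the points of $\mathrm{PG}_{d-1}(q)$, where $d\geq2$.
\item $H\leq\mathrm{P\Gamma U}_3(q)$, acting on the $q^3+1$ points of the Hermitian unital.
\item $n=22$ and $H$ has socle $M_{22}$.
\item The socle of $H$ is a nonabelian simple group of odd index in $H$.
\end{enumerate}
\end{thm}

Case (v) collects the remaining entries of the usual table. These are the groups with Suzuki or Ree socle, the group $\mathrm{PSL}_2(8).3$ of degree $28$, and the simple groups $\mathrm{Sp}_{2d}(2)$ with $d\geq3$, $\mathrm{PSL}_2(11)$, $\Alt_7$, $M_{11}$, $M_{12}$, $M_{23}$, $M_{24}$, $HS$ and $Co_3$.

\section{Involutions normalizing a cyclic subgroup}\label{s:inv}

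In this section $n\geq5$. Every involution of $S$ commutes with two disjoint transpositions, so its centralizer in $S$ has order divisible by $4$.

\begin{proof}[Proof of Proposition \ref{p:parity}]
As $G$ is not cyclic, the neighbours of $g$ are all the elements $x$ with $\gen{g,x}=G$. Conjugation by $t$ permutes them, so $\delta(g)\equiv|X|\pmod2$, where
\[X=\{x\in C_S(t):\gen{g,x}=G\}.\]
If $x\in C_S(t)$, then $t$ normalizes $\gen{g,x}$, which therefore has index at most $2$ in $\gen{g,t,x}$. Since $A$ has no subgroup of index $2$,
\begin{equation}\label{e:key}
\gen{g,x}\geq A\iff\gen{g,t,x}\geq A.
\end{equation}
The right-hand condition is unchanged when $x$ is replaced by $xt$.

(i) Here $x$ and $xt$ have the same sign. By \eqref{e:key}, $X$ is a union of pairs $\{x,xt\}$.

(ii) By \eqref{e:key}, $X$ consists of the even elements (if $G=A$) or the odd elements (if $G=S$) of the set $\{x\in C_S(t):\gen{g,t,x}=S\}$. Multiplication by $t$ interchanges the even and the odd elements of this set. Hence $|X|=|C_A(t)|-|Y|$ for both groups, and $|C_A(t)|$ is even.
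\end{proof}

\begin{lem}\label{l:reduce}
Let $G\in\{A,S\}$ and $1\neq g\in G$. If $\delta(g)$ is odd, then $(*)$ holds.
\end{lem}

\begin{proof}
Let $m$ be the order of $g$. The generators of $\gen g$ are all conjugate in $S$, so $|N_S(\gen g)|=|C_S(g)|\,\phi(m)$. By Proposition \ref{p:parity}(i), $N_A(\gen g)$ has odd order, so this product is not divisible by $4$. In particular $m\neq2$, and $\phi(m)$ is even. It follows that $|C_S(g)|$ is odd and $\phi(m)\equiv2\pmod4$. The first fact shows that $m$ is odd and that the cycle lengths are distinct. The second then shows that $m$ is a power of a prime $p\equiv3\pmod4$. Finally, the involution $t$ in $(*)$ inverts $g$, so it cannot lie in $A$.
\end{proof}

\section{Primitive overgroups}\label{s:over}

We now assume $(*)$ and prove Proposition \ref{p:over}, after two lemmas. Let $\Delta=\Z/m\Z$ be the longest cycle of $g$. The element $z=g^{m/p}$ has order $p$ and fixes every point outside $\Delta$. As the cycle lengths are distinct,
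\begin{equation}\label{e:small}
n-m\leq1+p+\dots+p^{k-1}<m/2.
\end{equation}

\begin{lem}\label{l:2trans}
If $k\geq2$, then every primitive subgroup $H$ of $S$ containing $g$ is $2$-transitive.
\end{lem}

\begin{proof}
Let $R_1,\dots,R_s$ be the orbits of $H$ on ordered pairs of distinct points. Let $\Q\Omega$ be the permutation module, with basis $(e_a)_{a\in\Omega}$. Its $H$-endomorphisms are spanned by the identity and the maps
\[T_i:e_a\mapsto\sum_{b:\,(a,b)\in R_i}e_b\qquad(1\leq i\leq s).\]
The module $\Q\Omega$ is the direct sum of the constant vectors and the submodule $V$ of vectors with coordinate sum zero. Put $K=\mathrm{End}_{\Q H}(V)$. Since $1+\sum_iT_i$ vanishes on $V$, we have $\dim_\Q K\leq s$.

We first show that $K$ is a field. The $\Q\gen g$-module $U=V(z-1)=\Q\Omega(z-1)$ is generated by $u=e_0(z-1)$, where $0\in\Delta$. The minimal polynomial of $g$ on $u$ is $(\xi^m-1)/(\xi^{m/p}-1)$, the $m$th cyclotomic polynomial. Thus $U\cong\Q(\zeta)$, with $g$ acting as a primitive $m$th root of unity $\zeta$. Restriction to $U$ gives an algebra homomorphism
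\[K\to\mathrm{End}_{\Q\gen g}(U)=\Q(\zeta).\]
If $T$ lies in its kernel, then $z$ acts trivially on the $H$-module $VT$. So does the normal closure of $z$ in $H$, which is transitive because $H$ is primitive. As $V$ contains no nonzero constant vector, $T=0$. We may therefore regard $K$ as a subfield of $\Q(\zeta)$.

Next we bound $s$. Since $uT_i=e_0T_i(z-1)$, the map $T_i$ acts on $U$ as
\[\sum_{j\in\Delta:\,(0,j)\in R_i}\zeta^j.\]
It has trace zero on $\Q\Omega$ and positive trace on the constant vectors, hence nonzero trace on $V$. Both $U$ and $V$ are nonzero vector spaces over $K$, so the rational traces of $T_i$ on them are positive multiples of its trace from $K$ to $\Q$. Hence its trace on $U$ is nonzero too. But $\zeta^j$ has trace zero unless $j$ lies in the subgroup $B$ of order $p$ of $\Delta$. So each $R_i$ contains a pair $(0,j)$ with $0\neq j\in B$, and $s\leq p-1$.

The degree $[K:\Q]$ is thus less than $p$ and divides $p^{k-1}(p-1)$, so it divides $p-1$. As $\Q(\zeta)/\Q$ is a cyclic extension, $K$ lies in the subfield $\Q(\zeta^{m/p})$ of degree $p-1$. In other words, each $T_i$ acts on $U$ as a polynomial in $z$. Now $B$ is a cycle of $z$. So for $a,b\in B$ we have $e_a-e_b\in U$, and $(e_a-e_b)T_i$ is supported on $B$. This says that, for each point $w\notin B$, the pairs $(a,w)$ and $(b,w)$ lie in the same $H$-orbit. The same then holds for $(w,a)$ and $(w,b)$.

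Consequently the $p$-cycle $c$ which agrees with $z$ on $B$ and fixes all other points preserves every $R_i$. Since $n\geq p^2\geq p+3$, the primitive group $\gen{H,c}$ contains $A$ by Theorem \ref{t:jordan}. Therefore $s=1$.
\end{proof}

By a \emph{linear space} on $\Omega$ we mean a family of proper subsets, called lines, such that every line has at least three points and any two distinct points lie on exactly one line.

\begin{lem}\label{l:lines}
The group $\gen{g,t}$ preserves no linear space on $\Omega$.
\end{lem}

\begin{proof}
Suppose it preserves one. No line $L$ contains $\Delta$. Otherwise the $m$ lines joining a point outside $L$ to the points of $\Delta$ would each have a further point outside $L$, contrary to \eqref{e:small}.

Let $j$ be a unit of $\Delta=\Z/m\Z$ and let $L_j$ be the line through $0$ and $j$. Suppose that $L_j$ contains a third point $v$ of $\Delta$. There are elements of $\gen{g,t}$ acting on $\Delta$ as $a\mapsto v-a$ and as $a\mapsto j+v-a$. The first swaps $0$ and $v$, and the second swaps $j$ and $v$, so both preserve $L_j$. Their product acts as $a\mapsto a+j$, which forces $\Delta\subseteq L_j$, a contradiction.

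Thus $L_j\cap\Delta=\{0,j\}$. The $\phi(m)$ lines $L_j$ are therefore distinct and meet only in $0$, and each has a point outside $\Delta$. This gives $n-m\geq\phi(m)\geq2m/3$, again contrary to \eqref{e:small}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:over}]
Since $t$ is odd and $H\neq S$, neither of $H$ and $A$ contains the other. The group $H$ is $2$-transitive if $k\geq2$, by Lemma \ref{l:2trans}, and also if $n=p+1$, because $g$ is then an $(n-1)$-cycle. If $n=p$, then Theorem \ref{t:burnside} applies. So $H$ always satisfies one of (i)--(v) in Theorem \ref{t:list}.

In case (v) we would have $H\leq A$. The same holds in case (i) with $r=2$, since then $d\geq3$ and $\AGL_d(2)$ is perfect. In case (iv), \eqref{e:small} gives $15\leq m\leq22$, so $m=19$ and $n\leq20$, which is absurd. The lines of the affine space, the projective space or the unital form a linear space in case (i) with $r$ odd and $d\geq2$, in case (ii) with $d\geq3$, and in case (iii). Lemma \ref{l:lines} excludes all of these.

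Only the affine and projective lines remain. Note that $g\in H'$, because $[t,g]=g^2$ and $g$ has odd order. If $H$ lies in a conjugate of $\AGL_1(r)$, then $g$ generates its translation subgroup. Hence $n=r=p$ and $H\leq N_S(\gen g)=\AGL_1(p)$.

Suppose that $H$ lies in a conjugate of $\mathrm{P\Gamma L}_2(q)$, where $q=n-1\geq4$. Then $g\in H'$ lies in the corresponding conjugate of $\PGL_2(q)$, so $z$ fixes at most two points. The cycle lengths of $g$ are odd and distinct, so $n=m$ or $n=m+1$. If $n=m$, then $q$ is a power of $2$, and $t$, being a product of $q/2$ transpositions, is even. Hence $n=m+1$, that is, $q=p^k$. Nontrivial $p$-elements of $\PGL_2(p^k)$ have order $p$, so $k=1$.

Thus $H\leq P^h$ for some $h\in S$, where $P=\PGL_2(p)$ in its usual action. By Sylow's theorem in $P$ we may choose $h$ to normalize $\gen g$. But $N_S(\gen g)=\AGL_1(p)\leq P$, and so $H\leq P$.
\end{proof}

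\section{Vertices of odd degree}\label{s:odd}

\begin{proof}[Proof of Theorem \ref{t:main}]
In $\Alt_3$, $\Sym_3$, $\Alt_4$ and $\Sym_4$, a $3$-cycle has degree $1$, $3$, $9$ and $9$ respectively. An involution has degree $4$ in $\Sym_3$ and $8$ in $\Alt_4$. In $\Sym_4$, transpositions, double transpositions and $4$-cycles have degrees $8$, $0$ and $16$. This settles $n\leq4$.

Let $n\geq5$. An element of prime order $p\equiv3\pmod4$ with $p\in\{n,n-1\}$ satisfies $(*)$, since it is a $p$-cycle and $t$ is a product of $(p-1)/2$ transpositions. By Lemma \ref{l:reduce} and Proposition \ref{p:parity}(ii), it therefore suffices to assume $(*)$ and show that $|Y|$ is odd exactly when $k=1$.

Suppose first that $k\geq2$. The four points $\pm1$, $\pm(1+m/p)$ of $\Delta$ are distinct, and
\[y=(1,\ 1+m/p)\,(-1,\ -1-m/p)\]
is an involution in $C_A(t)$. Let $x\in Y$. By Proposition \ref{p:over}, the group $H=\gen{g,t,x}$ is intransitive or imprimitive. In the first case $y$ preserves each orbit of $H$, since $\Delta$ lies in a single orbit. In the second case take a nontrivial system of blocks. It has at most $n/2<m$ blocks, so some block contains two points of $\Delta$. This block is fixed by a nontrivial power of $g$, hence by $z$. Its images under $\gen g$ are then also fixed by $z$, so $a$ and $a+m/p$ lie in the same block for every $a\in\Delta$. Thus $y$ fixes every block. In both cases $\gen{H,y}\neq S$, and so $xy\in Y$. Hence $Y$ is a union of pairs $\{x,xy\}$, and $|Y|$ is even.

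Suppose next that $n=p$. By Proposition \ref{p:over}, $Y$ consists of the even elements of $\AGL_1(p)$ commuting with $t$. The elements commuting with $t$ are the $p-1$ maps $a\mapsto\lambda a$ with $\lambda\in\F_p^*$, and multiplication by $t$ shows that half of them are even. So $|Y|=(p-1)/2$, which is odd.

Suppose finally that $n=p+1$. Every element of $C_A(t)$ fixing $\infty$ lies in $Y$. These elements form the group $C_{\Alt_p}(t)$, which has even order. If $x\in C_A(t)$ moves $\infty$, then $\gen{g,t,x}$ is $2$-transitive, so by Proposition \ref{p:over} we have $x\in Y$ if and only if $x\in\PGL_2(p)$. An element of $\PGL_2(p)$ which commutes with $t$ and moves $\infty$ must swap the fixed points $0$ and $\infty$ of $t$. Such elements are therefore the $p-1$ maps $a\mapsto\lambda/a$ with $\lambda\in\F_p^*$, and again half of them are even. So $|Y|=|C_{\Alt_p}(t)|+(p-1)/2$, which is odd.

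This proves the assertion about degrees. If $n$ or $n-1$ is a prime $p\equiv3\pmod4$, then the $p$-cycles are vertices of odd degree, and $\Gamma(G)$ is not Eulerian. Otherwise all degrees are even and $n\geq5$, so $\Gamma(G)$ is connected and hence Eulerian.
\end{proof}

\end{document}
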